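\documentclass{amsart}
\usepackage{times,mathrsfs,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\C{\mathbb C}
\def\H{\mathbb H}\def\A{\mathscr A}\def\q{\mathfrak q}\def\e{\mathfrak e}
\def\cD{\mathcal D}\def\cC{\mathcal C}\def\cB{\mathcal B}
\def\cE{\mathcal E}\def\cS{\mathcal S}\def\cH{\mathcal H}
\def\sT{\mathsf T}\def\bl{{\boldsymbol\ell}}\def\by{{\mathbf y}}
\def\SL{\mathrm{SL}}\def\Sp{\mathrm{Sp}}\def\PSL{\mathrm{PSL}}
\def\sgn{\operatorname{sgn}}\def\vol{\operatorname{vol}}
\def\gen#1{\langle#1\rangle}
\def\JS#1#2{\left(\frac{#1}{#2}\right)}

\begin{document}

\title[Class number relations of all weights]{Class number relations of
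all weights arising from Shimura curves and Humbert surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the class number relations of Guo and Yang from weight $5/2$
to every weight $k+1/2$ with $k$ even, allowing arbitrary discriminants
and curves with cusps. We then show that, for any given $k\ge4$, the
class number sums of a single suitable compact Shimura curve produce
every cusp form in Kohnen's plus space.
\end{abstract}
\maketitle

\section{Introduction}

Two classical formulas connect the Hurwitz class numbers $H(m)$ with
modular forms on $\SL(2,\Z)$. The first is the Hurwitz--Kronecker
relation
$$
\sum_{t\in\Z}H(4n-t^2)+\sum_{dd'=n}\min(d,d')=2\sum_{d|n}d,
$$
which counts the intersections of two modular correspondences. The
second is the Eichler--Selberg trace formula. It inserts a Gegenbauer
polynomial into the same sum, and shows that class numbers determine
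the cusp forms of every weight.

Guo and Yang \cite{GY} found an analogue of the first formula on the
Siegel modular threefold $\A_2$. Call an integral symmetric matrix $T$,
or its quadratic form $T[x]$, \emph{admissible} if
$T[x]\equiv0,1\bmod4$ for all integral $x$. Throughout,
$Q=ax^2+2bxy+cy^2$ is admissible and positive definite, of discriminant
$-16D_0$. Suppose for the moment that $D_0$ is squarefree. For a prime
$p|D_0$ let $\epsilon(p)$ be the Kronecker symbol $\JS{a'}p$, where $a'$
is a value of $Q$ prime to $p$, and extend $\epsilon$ multiplicatively.
Then $\epsilon(D_0)=1$. The \emph{invariants} of $Q$ are the product $D$
of the primes with $\epsilon(p)=-1$ and $N=D_0/D$, and $Q$ determines an
image of the Shimura curve $X_0^D(N)$ in $\A_2$. For a negative
discriminant $d=f^2d_0$, with $d_0$ fundamental, put
$$
H_{D,N}(|d|)=2^{-\#\{p|D_0:\,p\nmid d\}}\sum_{r|f}
\frac{h(r^2d_0)}{e_{r^2d_0}}\prod_{p|D_0}m_p(r),\qquad
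m_p(r)=\begin{cases}1+\epsilon(p)\JS{d_0}p,&p\nmid r,\\
1+\epsilon(p),&p|r,\end{cases}
$$
where $e_{-3}=3$, $e_{-4}=2$, and $e_d=1$ otherwise. Put also
$H_{D,N}(0)=-\frac1{12}\prod_{p|D_0}(p+\epsilon(p))$. The theorem of
\cite{GY} states that if $D_0$ is squarefree and $D>1$, then
\begin{equation}\label{GY}
\sum_{u\equiv an,\ v\equiv cn\ (2)}
H_{D,N}\left(D_0n-\frac{Q(v,-u)}4\right)=a_nH_{D,N}(0)
\qquad(n\equiv0,1\bmod4),
\end{equation}
where negative arguments contribute zero. Here $a_0=1$, $a_1=-10$,
$a_4=-70,\ldots$ are the normalized coefficients of Cohen's Eisenstein
series of weight $5/2$.

The case $D=1$, where the cusps contribute, was left open in \cite{GY},
apart from a formula of Hermann for $n=1$ that is recalled there.
Bringmann, Guo, Kane, Mertens, and Yang \cite{BGKMY} treated the forms
$Q=4Q'$ with $D_0$ squarefree by means of mock modular forms. For $D=1$
and odd $n$ they obtained a relation in which the sum is restricted by a
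congruence modulo $8$. They also observed that their method allows
spherical polynomials.

In this paper we obtain the analogue of the second formula. We attach
to every $Q$ a family of weighted relations, and we show that a single
$Q$ already accounts for all cusp forms of a given weight. The
statements require three definitions.

First we define the class numbers, with $D_0$ now arbitrary. Let
$$
T=T_{n,u,v}=\begin{pmatrix}a&b&u\\b&c&v\\u&v&n\end{pmatrix},\qquad
d=-\frac{\det T}4=\frac{Q(v,-u)}4-D_0n.
$$
This matrix is admissible exactly when $n,u,v$ satisfy the congruences
in \eqref{GY}. For any admissible $T$, let $S_T$ be the quotient by its
radical of the even lattice
$$
\{(x_0,x)\text{ integral}:\ x_0\equiv T[x]\bmod2\},\qquad
\q(x_0,x)=(T[x]-x_0^2)/4.
$$
Let $S$ be an even lattice of rank $r\in\{3,4\}$ and determinant $d_S$.
For a prime $p$, let $\rho$ be the least number of variables in which
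$\q\bmod p$ can be written. If $\rho$ is even, let $\varepsilon=1$ or
$-1$ according as the form in $\rho$ variables is split or not. Put
$$
\nu_p(S)=\begin{cases}1,&\rho\ge3,\\1+\varepsilon p^{r-4},&\rho=2,\\
1-p^{2r-8},&\rho=1,\end{cases}\qquad
h^*(S)=\begin{cases}h(d_S)/e_{d_S},&r=4,\\-|d_S|/24,&r=3.\end{cases}
$$
We set $H(T)=0$ if $d>0$. For $d\le0$ we set
\begin{equation}\label{HT}
H(T)=\sum_{S\supseteq S_T}h^*(S)\prod_p\nu_p(S),
\end{equation}
summed over the even lattices containing $S_T$ with finite index. If
$D_0$ is squarefree, then $H(T)=H_{D,N}(|d|)$ by Lemma \ref{sqfree}.

Next we define the weights. Let $k\ge2$ be even, and let
$\varphi(u,v)$ be any homogeneous polynomial of degree $k-2$. Put
$$
P_\varphi(u,v,d)=\sum_{j\ge0}\frac{d^j}{(2j+1)!\,D_0^j}\,
Q(\partial_u,\partial_v)^j\varphi .
$$

Finally we define the contribution of the cusps. Let $L_0$ be the
lattice of integral binary forms $y=[\alpha,\beta,\gamma]$, with the
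bilinear form for which $\gen{y,y}=\Delta(y)=\beta^2-4\alpha\gamma$. Let
$\by=(y_1,y_2)$ be a pair in $L_0$ with Gram matrix $Q$, and put
$$
w(y)=\det(y_1,y_2,y),\qquad
W(y)=w(y)\,P_\varphi\big(\gen{y_1,y},\gen{y_2,y},w(y)^2\big).
$$
The Gram matrix of $(y_1,y_2,y)$ has $d=w(y)^2$. It follows that
$$
w(y)=A(\alpha|z|^2+\beta x+\gamma),\qquad z=x+i\sqrt{D_0}/|A|,
$$
with $A\in\Z\setminus\{0\}$ and $x\in\Q$. Let $\cC_Q$ be a set of
representatives for the $\SL(2,\Z)$-classes of pairs with $A>0$. This
set is finite. It is empty if $\JS{-D_0,a}\Q$ is a division algebra,
because $Q$ is then not represented by $L_0\otimes\Q$. Write $W$ in the
coordinates
$$
\alpha,\qquad\beta'=\beta+2\alpha x,\qquad
\gamma'=\gamma+\beta x+\alpha x^2.
$$
Let $\omega_*$ and $\omega_j$ be the coefficients of
$\alpha\beta'^{\,k-2}$ and $\beta'^{\,k-1-j}\gamma'^{\,j}$. With
$\overline B_j$ the periodic Bernoulli functions, put
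$$
\lambda_\by(n)=\sum_{\substack{\Delta(y)=n\\\alpha<0<w(y)}}W(y)
-\frac12\sum_{\substack{\beta\in\Z\\\beta^2=n}}
\Bigg(\frac{\omega_*\beta^k}{k(k-1)}+\sum_{j=1}^{k-1}
\omega_j\beta^{k-1-j}\frac{\overline B_{j+1}(\beta x)}{j+1}\Bigg).
$$
The first sum is finite, since
\begin{equation}\label{finite}
\Delta(y)=\beta'^{\,2}+4\alpha^2D_0/A^2-4\alpha w(y)/A.
\end{equation}

Write $e(\tau)=e^{2\pi i\tau}$, and let $M^+_{k+1/2}\supset S^+_{k+1/2}$
be Kohnen's plus spaces on $\Gamma_0(4)$. They are isomorphic to the
spaces of modular forms and cusp forms of weight $2k$ and level one
\cite{Ko}.

\begin{Theorem}\label{main1}
For every positive definite admissible $Q$, every even $k\ge2$, and
every $\varphi$ of degree $k-2$, the series
$$
\Phi_{Q,\varphi}(\tau)=\sum_{\substack{n\ge0\\n\equiv0,1\ (4)}}
\Bigg(\sum_{\substack{u\equiv an\ (2)\\v\equiv cn\ (2)}}
H(T_{n,u,v})P_\varphi(u,v,d)-\sum_{\by\in\cC_Q}\lambda_\by(n)\Bigg)e(n\tau)
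$$
belongs to $M^+_{k+1/2}$. It is a cusp form if $k>2$ and $\cC_Q$ is
empty.
\end{Theorem}

Our main result is that these relations exhaust the cusp forms. This
happens already for one curve of the kind considered in \cite{GY}, and
its quaternion algebra can be prescribed.

\begin{Theorem}\label{main2}
Let $D_1>1$ and $N_1\ge1$ be coprime squarefree integers, and fix $k_0$.
For a prime $q\nmid D_1N_1$, let $(D,N)$ be $(D_1,N_1q)$ or
$(D_1q,N_1)$, according as $D_1$ has an even or an odd number of prime
factors. Then for all primes $q$ outside a set of density zero, there
is a form $Q$ with invariants $D$ and $N$ such that
$$
S^+_{k+1/2}=\{\Phi_{Q,\varphi}:\ \deg\varphi=k-2\}
\qquad\text{for all even }k\text{ with }4\le k\le k_0.
$$
\end{Theorem}

\begin{Remark}
For $k=2$ and $k=4$ there are no cusp forms, so Theorem \ref{main1}
gives closed formulas. For $\varphi=1$ it reads
$$
\sum_{u,v}H(T_{n,u,v})=a_nH(T_{0,0,0})+\sum_{\by\in\cC_Q}
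\Bigg(\frac{Aa_n}{24}+\sum_{\substack{\Delta(y)=n\\\alpha<0<w(y)}}w(y)
-\frac14\sum_{\beta^2=n}\Big(A\overline B_2(\beta x)+\frac{D_0n}A\Big)\Bigg).
$$
This is \eqref{GY} with both hypotheses removed. For example, if
$Q=x^2+4y^2$, there is one pair, with $w=\alpha+\gamma$. For $n=8$ the
left side is $6$ and the right side is $10-5+1$.

Cusp forms first occur for $k=6$. Let $\sum c(n)e(n\tau)$, with
$c(1)=1$, $c(4)=-56$, $c(5)=120,\ldots$, be the generator of
$S^+_{13/2}$. Take $Q=5x^2+2xy+5y^2$ and write $u=r+s$, $v=r-s$. Then
$$
c(n)=-\frac12\sum_{r+s\equiv n\ (2)}(7r^4-14nr^2+3n^2)\,
H_{6,1}(6n-2r^2-3s^2).
$$
\end{Remark}

Geometrically, the left side of \eqref{GY} is the intersection number
of a Shimura curve with a Humbert divisor. The identity reflects the
fact that all Humbert divisors are proportional in cohomology. The
weighted sums are intersection numbers with coefficients in a local
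system, where the cohomology is larger. Together with Petersen's
computation of that cohomology \cite{Pe}, Theorem \ref{main2} gives the
following.

\begin{Corollary}\label{homology}
Let $V$ be a finite-dimensional algebraic representation of $\Sp(4,\C)$,
and let $D>1$ be the discriminant of an indefinite quaternion algebra
over $\Q$. Then for some prime $N$ there is an image of $X_0^D(N)$ in
$\A_2$, uniformized by a cocompact Fuchsian group
$\Gamma_1\subset\Sp(4,\Z)$, such that
$H_2(\Gamma_1,V)\to H_2(\Sp(4,\Z),V)$ is surjective.
\end{Corollary}

The proof of Theorem \ref{main1} starts from the weight $3/2$ series of
Kudla--Millson \cite{KM} and Funke \cite{Fu}. We cancel its
nonholomorphic part by an indefinite theta series in the manner of
Zwegers \cite{Zw}. For compact curves, the modularity of intersection
numbers with coefficients is an instance of the theory of Funke and
Millson \cite{FM}. Finite sums like $\lambda_\by(n)$ go back to Zagier
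\cite{Za99}. They occur in related identities of Bruinier and
Schwagenscheidt \cite{BS}; see \cite{Ma,Me} for relations of higher
weight.

For Theorem \ref{main2} we move the curve inside a Humbert surface of
large prime discriminant $p$. Zagier's higher weight version
\cite{Za77} of the Hirzebruch--Zagier series \cite{HZ} expresses
$\Phi_{Q,\varphi}$ through the $D_0$-th Hecke eigenvalues of newforms of
level $p$. Different $\varphi$ involve newforms of different weights.
Their eigenvalues vary independently with $q$, and this is why one
curve suffices.

\begin{Remark}
The curve in Theorem \ref{main2} depends on $k_0$. We do not prove that
one curve serves for all weights at once, or that every compact curve
serves for a given weight.
\end{Remark}

\section{Class numbers attached to singular relations}

In this section we interpret $H(T)$ geometrically and compare it with
$H_{D,N}$.

\subsection{Singular relations and even lattices}
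Let $L=\Z^5$ be the lattice of singular relations
$\ell=(c_1,\ldots,c_5)$, with
$\gen{\ell,\ell}=\Delta(\ell)=c_2^2-4(c_1c_3+c_4c_5)$. The relation
$\ell$ defines the locus
$$
\cH_\ell:\quad c_1\tau_1+c_2\tau_2+c_3\tau_3
+c_4(\tau_2^2-\tau_1\tau_3)+c_5=0
$$
in $\H_2$. The sublattice $M=\{\ell:2|c_2\}$ is even of signature
$(3,2)$ for $\q=\Delta/4$, and its dual is $L$. The group
$\Gamma=\{\pm1\}\times\mathrm{PSp}(4,\Z)$ has index $2$ in $O(L)$.

Let $\bl$ be a tuple in $L$ and $\Gamma_\bl$ its pointwise stabilizer.
If $\bl$ spans a positive definite $3$-space, it defines a point of
$\H_2$ and $\Gamma_\bl$ is finite. If $\bl$ spans a positive definite
plane, it defines a copy of $\H$. In that case let $\vol(\bl)$ be the
hyperbolic area of $\Gamma_\bl\backslash\H$, divided by the order of the
kernel of the action.

\begin{Proposition}\label{mass}
Let $T=T_{n,u,v}$ be admissible. If $d<0$, then
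$H(T)=\sum_\bl|\Gamma_\bl|^{-1}$, summed over the $\Gamma$-orbits of
triples with Gram matrix $T$. If $d=0$, then
$H(T)=-\frac1{2\pi}\sum_\bl\vol(\bl)$, summed over the orbits of linearly
dependent triples with Gram matrix $T$.
\end{Proposition}

\begin{proof}
The lattice $\Lambda=S_\Delta$ is even unimodular of signature $(3,3)$.
It is therefore the sum of three hyperbolic planes $U$, and is alone in
its genus. The group $O(\Lambda)$ is transitive on the vectors with
$\q=-1$, and the stabilizer of $\theta=(2,0)$ is $O(L)$. The triples in
the statement correspond to the embeddings $S_T\to\Lambda$ with
$\theta\mapsto\theta$, through $(x_0,x)\mapsto(x_0,\sum x_i\ell_i)$.
Hence their $O(L)$-orbits correspond to the $O(\Lambda)$-orbits of all
embeddings, with the same stabilizers. Each embedding extends to a
primitive embedding of exactly one $S\supseteq S_T$.

Let $r$ be the rank of $S$. By Siegel's formula for indefinite forms
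\cite{Si,Kn}, the primitive embeddings of $S$ contribute
$$
C_r\,|d_S|^{(5-r)/2}\prod_p\alpha_p(S),
$$
where $\alpha_p(S)$ is the density of primitive representations of $S$
by $\Lambda$ over $\Z_p$, and $C_r$ depends only on $r$. Since $\Lambda$
is unimodular, the density can be computed modulo $p$. With
$\varepsilon=0$ for odd $\rho$, it is \cite[\S\S1.3, 5.6]{Ki}
$$
\alpha_p(S)=(1-p^{-3})(1+\varepsilon p^{r-\rho/2-3})
\prod_{1\le i<r-\rho/2}(1-p^{2i-6}).
$$
For $r=3$ this is $(1-p^{-3})(1-p^{-4})\nu_p(S)$. For $r=4$ we have
$\rho=4$ exactly when $p\nmid d_S$, and then $\varepsilon=\JS{d_S}p$. So
in this case
$$
\alpha_p(S)=(1-p^{-2})(1-p^{-3})(1-p^{-4})
\big(1-\tfrac1p\textstyle\JS{d_S}p\big)^{-1}\nu_p(S).
$$
By Dirichlet's class number formula, the contribution of $S$ is in both
cases $C_r'h^*(S)\prod_p\nu_p(S)$, with $C_r'$ independent of $S$.

Two examples determine the constants. The lattice $S=U\perp A_2$ has
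one orbit of embeddings. Its stabilizer is the Weyl group of the
complement $A_2(-1)$, of order $6$. The sum over $\Gamma$-orbits is thus
$2/6=h^*(S)$. The lattice $S=U\perp\gen2$ also has one orbit, with
complement $U\perp\gen{-2}$ and $\Gamma_\bl=\{\pm1\}\times\PSL(2,\Z)$.
Here $-\vol(\bl)/2\pi=-1/12=h^*(S)$. Hence $C_3'=C_4'=1$.
\end{proof}

\subsection{The case of squarefree $D_0$}

\begin{Lemma}\label{sqfree}
If $D_0$ is squarefree, $T=T_{n,u,v}$ is admissible, and $d\le0$, then
$$
H(T)=H_{D,N}(|d|)=\sum_{r|D_0}\epsilon(r)\,r\,H(|d|/r^2).
$$
Here $H(0)=-1/12$, and $H(m)=0$ if $-m$ is not a discriminant.
\end{Lemma}

The last expression is the one used in \cite{BGKMY}.

\begin{proof}
The lattice $S_Q$ has determinant $-2D_0$, so it has no proper even
overlattice. For each $p$ we have $S_Q\otimes\Z_p=U_p\perp\Z_p\xi$, where
$U_p$ is binary unimodular and $v_p(\q(\xi))=v_p(D_0)$. If $p|D_0$, we
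may take $U_p$ to be spanned by $\theta$ and a vector $(x_0,x)$ with
$Q[x]=a'$. It has discriminant $a'$, and hence type $\epsilon(p)$. This
settles the case $d=0$, since then $S_T=S_Q$, and $\epsilon(D_0)=1$.

Let $d=f^2d_0<0$. Then $S_T\otimes\Z_p=U_p\perp C$ with $\xi\in C$, and
the overlattices are the $U_p\perp C'$ with $C'\supseteq C$ even.
Identify $C\otimes\Q_p$ with a quadratic \'etale algebra $E$ in such a
way that $\xi=1$ and $\q=\q(\xi)\mathrm N_E$. A lattice containing $1$
on which $\mathrm N_E$ is integral is an order. For $r|f$, let
$\sigma_p(r)$ be the sum of $\nu_p$ over the local overlattices whose
index is the $p$-part of $f/r$. Then
$$
H(T)=\sum_{r|f}\frac{h(r^2d_0)}{e_{r^2d_0}}\prod_p\sigma_p(r).
$$
If $p\nmid D_0$, the $C'$ are the orders containing $C$, and
$\sigma_p(r)=1$.

Let $p|D_0$. If $\q\equiv0\bmod p$ on $C'$, then $C'$ is an order,
$p|r$, and $\nu_p=1+\epsilon(p)$. Otherwise $\nu_p=1$ and
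$C'=\pi^{-1}O'$, where $O'$ is an order, $\pi\in O'$, and
$v_p(\mathrm N_E\pi)=1$. This forces $O'$ to be maximal, so $p\nmid r$.
The number of such $C'$ is the number of ideals of norm $p$, which is
$1+\epsilon(p)\JS{d_0}p$.

If $p|f$, then $C$ is an order and lies in all of the latter lattices,
so $\sigma_p(r)=m_p(r)$. If $p\nmid f$, then $C$ is one of them, so
$\sigma_p(r)=1$ and $m_p(r)\ne0$. Thus $m_p(r)$ is $1$ or $2$ according
as $p|d$ or not. This proves the first equality.

For the second, put $\phi_0=1$ and $\phi_i=p^{i-1}(p-\JS{d_0}p)$ for
$i\ge1$. Then $h(r^2d_0)/e_{r^2d_0}$ is $h(d_0)/e_{d_0}$ times
$\prod_p\phi_{v_p(r)}$. The equality follows prime by prime from the
identity, valid for $j\ge1$,
$$
1+\epsilon(p)\JS{d_0}p+(1+\epsilon(p))\sum_{i=1}^j\phi_i
=\sum_{i=0}^j\phi_i+\epsilon(p)\,p\sum_{i=0}^{j-1}\phi_i.\qedhere
$$
\end{proof}

\section{Weighted intersections of Shimura curves with Humbert surfaces}

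For an even lattice $K$, with bilinear form $(\cdot,\cdot)$ and
$(X,X)=2\q(X)$, a form \emph{of type $K$} is a function
$F=\sum_{\mu\in K^\vee/K}F_\mu\e_\mu$ transforming under the Weil
representation of $K$. For $k$ even, the map
$F\mapsto F_0(4\tau)+F_1(4\tau)$ identifies the holomorphic modular
forms of weight $k+1/2$ and type $M$ with $M^+_{k+1/2}$. The lattice
$M_0=\{y\in L_0:2|\beta\}$, with $\q=\Delta/4$, has the same Weil
representation as $M$.

We write
$$
\eta=\operatorname{Im}\tau,\qquad
\cD=\frac1{2\pi i}\frac\partial{\partial\tau},\qquad
\delta_\kappa=\cD-\frac\kappa{4\pi\eta},\qquad
\delta_\kappa^i=\delta_{\kappa+2i-2}\cdots\delta_\kappa.
$$
On a quadratic space, $\cE$ is the Euler operator and $\Box$ is the
Laplacian, normalized so that $\Box\q$ is the dimension.

\subsection{Rankin--Cohen brackets}
Let $M'$ be an even lattice, $V_+\subset M'\otimes\Q$ a positive definite
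subspace of dimension $r$, and $K=M'\cap V_+^\perp$. Write
$\ell=\ell_++\ell_K$ accordingly. Let
$P(\sigma,\ell_+)=\sum_i\sigma^iP_i(\ell_+)$ be a polynomial that is
homogeneous of degree $j$ when $\sigma$ has degree $2$. We call $P$
\emph{$\kappa$-harmonic} if
$$
(\sigma\partial_\sigma^2+\kappa\partial_\sigma+\tfrac12\Box)P=0.
$$
If $\sigma$ is the quadratic form of a space of dimension $2\kappa$, this
is harmonicity in the usual sense. For smooth $F=\sum F_\mu\e_\mu$ put
$$
[F]_P=\sum_{\ell\in M'^\vee/K}\big(P(\cD,\ell_+)F_{\ell_K}\big)\,
e(\q(\ell_+)\tau)\,\e_{\ell+M'}.
$$
The next lemma is a form of Cohen's construction \cite{Co}.

\begin{Lemma}\label{bracket}
If $P$ is $\kappa$-harmonic, then
\begin{equation}\label{raise}
P(\cD,\ell_+)=\sum_i\big(e^{-\Box/8\pi\eta}P_i\big)(\ell_+)\,\delta_\kappa^i.
\end{equation}
The map $F\mapsto[F]_P$ intertwines the action of weight $\kappa$ and
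type $K$ with the action of weight $\kappa+r/2+j$ and type $M'$.
\end{Lemma}

\begin{proof}
The usual expansion of $\delta_\kappa^i$ in powers of $\cD$ is obtained
from
$\exp(-(\sigma\partial_\sigma^2+\kappa\partial_\sigma)/4\pi\eta)\sigma^i$
by writing the powers of $\sigma$ on the right and replacing $\sigma$ by
$\cD$. So the right side of \eqref{raise} comes from
$\exp(-(\sigma\partial_\sigma^2+\kappa\partial_\sigma+\frac12\Box)/4\pi\eta)P$,
which is $P$.

The theta series of $K_+=M'\cap V_+$ with coefficients
$e^{-\Box/8\pi\eta}P_i$ has weight $r/2+j-2i$ \cite[Theorem 4.1]{Bo}.
By \eqref{raise}, $[F]_P$ is obtained by tensoring these series with
$\delta_\kappa^iF$, summing over $i$, and applying the equivariant trace
map from type $K\oplus K_+$ to type $M'$.
\end{proof}

Suppose that $V_+$ is spanned by a pair $\ell_1,\ell_2\in L$ with Gram
matrix $Q$. Put $u=\gen{\ell_1,\ell}$, $v=\gen{\ell_2,\ell}$, and
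$n=\Delta(\ell)$. Then $d=-4D_0\q(\ell_K)$, and
$\Box=2Q(\partial_u,\partial_v)$ on $V_+$. Comparing coefficients, we see
that the $3/2$-harmonic polynomials of degree $k-2$ are exactly the
$$
P(\sigma,\ell_+)=P_\varphi(u,v,-4D_0\sigma).
$$
We fix such a $P$ for the rest of this section.

\subsection{The generating series of CM-points}
Let $K$ be even of signature $(1,2)$. Let $G\subset O(K)$ be the image of
a principal congruence subgroup of the spin group, so deep that $G$ is
torsion-free and acts trivially on $K^\vee/K$. For a rational isotropic
line $I$, let $X_I$ generate $I\cap K$. A generator of the stabilizer
$G_I$ acts on $I^\perp$ by $X\mapsto X+(X,\xi)X_I$, for some
$\xi\in I^\perp/I$. We call $|\q(\xi)|^{1/2}$ the \emph{width} of $G_I$.
For $m\le0$ put
$$
J_m(\tau)=\eta^{-1/2}e(m\tau)\int_1^\infty t^{-3/2}e^{-4\pi|m|\eta t}\,dt.
$$

\begin{theorem}[{\cite{KM,Fu}; see \cite[Theorem 4.5, Remark 4.6]{BF}}]
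\label{Funke}
The functions
\begin{align*}
E_\mu={}&-\frac{\delta_{\mu,0}}{2\pi}\operatorname{area}(G\backslash\H)
+\sum_{\substack{X\in G\backslash(\mu+K)\\\q(X)>0}}e(\q(X)\tau)\\
&+\sum_{I\bmod G}\frac{\operatorname{width}(G_I)}{4\pi}
\sum_{X\in((\mu+K)\cap I^\perp)/\Z X_I}J_{\q(X)}(\tau)
\end{align*}
are the components of a form $E$ of weight $3/2$ and type $K$.
\end{theorem}

In \cite{BF} the terms with $\q(X)<0$ are indexed by $G$-orbits of
vectors, with coefficient $1/(4\pi|\q(X)|^{1/2})$. We have regrouped them
by cusps. Each such $X$ is orthogonal to two isotropic lines, and each
class modulo $\Z X_I$ consists of
$|(X,\xi)|=2|\q(X)\q(\xi)|^{1/2}$ orbits of $G_I$.

For $\by\in\cC_Q$ and $y\in L_0$, let $y_+$ be the projection of $y$ to
the span of $\by$, let $\q_-=-w(y)^2/4D_0$, and put
$$
g_\by(y,\tau)=\big(P(\cD,y_+)J_{\q_-}\big)\,e(\q(y_+)\tau).
$$

\begin{Proposition}\label{completed}
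The following function has weight $k+1/2$ and type $M$:
$$
\widehat\Phi=\sum_{n,u,v}H(T_{n,u,v})P_\varphi(u,v,d)\,e(n\tau/4)\e_n
+\frac{\sqrt{D_0}}{8\pi}\sum_{\by\in\cC_Q}\sum_{y\in L_0}g_\by(y,\tau)\e_y.
$$
\end{Proposition}

\begin{proof}
For each $\Gamma$-orbit of pairs $\bl$ with Gram matrix $Q$, apply
Theorem \ref{Funke} to $K=M\cap\bl^\perp$. The group $G$ extends by the
identity on $\bl$ to a normal subgroup of finite index in $\Gamma_\bl$.
By Lemma \ref{bracket}, it suffices to show that
$$
\widehat\Phi=\sum_\bl[\Gamma_\bl:G]^{-1}[E]_P.
$$
A class in $L/K$ together with a vector $X$ of the corresponding coset
of $K$ is the same as a vector $\ell\in L$ with $\ell_K=X$. So by
Proposition \ref{mass}, the first two terms of $E_\mu$ give the first sum
in $\widehat\Phi$.

The last term gives a sum over the $\Gamma$-orbits of pairs $(\bl,I)$
with $I\perp\bl$. Each has weight
$\operatorname{width}(G_I)/[\Gamma_{\bl,I}:G_I]$, which is unchanged if
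$G_I$ is replaced by another unipotent subgroup of finite index in
$\Gamma_{\bl,I}$. All isotropic lines are $\Gamma$-equivalent, so we may
take $X_I=(0,0,0,0,1)$. Then $(L\cap I^\perp)/\Z X_I=L_0$. The
stabilizer of $I$ is the product of $\{\pm1\}$ and the Siegel parabolic
subgroup. It contains
$$
\Gamma'=\operatorname{Hom}(L_0,\Z)\rtimes\PSL(2,\Z)
$$
with index $4$, where a linear form acts by adding its value to $c_5$.
We may therefore sum over $\Gamma'$-orbits, with weights computed in
$\Gamma'$, and divide by $4$.

Let $\by$ be the image of $\bl$ in $L_0^2$, and let $g$ be the content of
the linear form $w$. The stabilizer of $\by$ in $\PSL(2,\Z)$ is trivial,
since it fixes a nondegenerate plane pointwise. The lifts of $\by$ fall
into $g$ orbits of $\operatorname{Hom}(L_0,\Z)$. Each has stabilizer
generated by $w/g$, of width $\sqrt{D_0}/g$. So each class $\by$ has
total weight $\sqrt{D_0}/4$. In particular there are finitely many
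classes. Finally, the isometry $\beta\mapsto-\beta$ exchanges the classes
with $A>0$ and those with $A<0$, and preserves their contributions. This
gives the factor $2\cdot\frac14\cdot\sqrt{D_0}/4\pi$.
\end{proof}

\subsection{Determination of the contribution of the cusps}
Fix $\by\in\cC_Q$. The definition of $P_\varphi$ says that
$Q(\partial_u,\partial_v)W=D_0\partial_w^2W$, that is, $\Box W=0$ on
$L_0\otimes\R$. For $z'\in\H$ let
$w_{z'}=\alpha|z'|^2+\beta\operatorname{Re}z'+\gamma$. With
$s=1/8\pi\eta$, put
$$
\psi_{z'}=e^{-s\Box}(W\sgn w_{z'}),\qquad
R_{z'}=\psi_{z'}-W\sgn w_{z'}.
$$
Here $e^{-s\Box}$ is a finite sum along the positive plane $w_{z'}=0$,
where the function is polynomial. Along the orthogonal negative line it
is convolution with a Gaussian. Since $e^{-s\Box}W=W$, the function
$R_{z'}$ is a Gaussian tail. Off the plane, it and its derivatives are
bounded by polynomials times $e^{-4\pi\eta|\q(y_-)|}$, where $y_-$ is the
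component of $y$ on the negative line.

\begin{Lemma}\label{tail}
We have $R_z(y)e(\q(y)\tau)=\frac{\sqrt{D_0}}{2\pi}g_\by(y,\tau)$.
\end{Lemma}

\begin{proof}
On the negative line, the Gaussian is
$\sqrt{\eta/D_0}\,e^{-\pi\eta w^2/D_0}$. Integration gives
$$
F:=(e^{-s\Box}|w|)\,e(\q_-\tau)
=|w|e(\q_-\tau)+\frac{\sqrt{D_0}}{2\pi}J_{\q_-}.
$$
Let $f$ be homogeneous of degree $h$ on this line, and $\psi=e^{-s\Box}f$.
The relations $[\Box,\q]=2\cE+1$ and $[\Box,\cE]=2\Box$ give
\begin{equation}\label{euler}
\cE\psi=h\psi+2s\Box\psi,\qquad
e^{-s\Box}(\q f)=\big(\q-2s^2\Box-(2h+1)s\big)\psi.
\end{equation}
As $\cD s=2s^2$, the second formula says that multiplying $f$ by $\q$
applies $\delta_{h+1/2}$ to $\psi\,e(\q\tau)$. Now
$W\sgn w=\sum_i|w|\q_-^iP_i(y_+)$. Hence, by \eqref{raise},
$$
\psi_z\,e(\q_-\tau)=\sum_i(e^{-s\Box}P_i)(y_+)\,\delta^i_{3/2}F
=P(\cD,y_+)F.
$$
The term $|w|e(\q_-\tau)$ of $F$ accounts for $W\sgn w$, and the lemma
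follows.
\end{proof}

\begin{theorem}[Vign\'eras \cite{Vi}]\label{Vig}
Let $K$ be an even lattice of rank $m$, and $h$ an integer. Suppose that
$\psi e^{-2\pi\q}$ is a Schwartz function on $K\otimes\R$ and that
$(\cE-\Box/4\pi)\psi=h\psi$. Then
$\eta^{-h/2}\sum_{y\in K^\vee}\psi(\sqrt\eta\,y)e(\q(y)\tau)\e_y$ has
weight $h+m/2$ and type $K$.
\end{theorem}

\begin{Proposition}\label{cusp}
The following function has weight $k+1/2$ and type $M$:
$$
\Theta_\by=\sum_{y\in L_0}R_z(y)e(\q(y)\tau)\e_y
+4\sum_{n\ge0}\lambda_\by(n)e(n\tau/4)\e_n.
$$
\end{Proposition}

\begin{proof}
Take $z'=x+iY$ with $Y$ large, so that $w_{z'}=\alpha Y^2+\gamma'$. Write
\begin{equation}\label{three}
\psi_z-\psi_{z'}=R_z+W(\sgn w_z-\sgn w_{z'})-R_{z'}.
\end{equation}
Where the two signs differ, $y$ lies in the positive plane of a point of
the segment $[z,z']$, so $\q(y)\gg|y|^2$. Hence the smooth function
$(\psi_z-\psi_{z'})e^{-2\pi\eta\q}$ is a Schwartz function. The first
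formula of \eqref{euler} holds in any dimension, so Theorem \ref{Vig}
applies with $h=k-1$. It shows that
$$
\Theta_Y=\sum_{y\in L_0}(\psi_z-\psi_{z'})(y)\,e(\q(y)\tau)\e_y
$$
has weight $k+1/2$. We let $Y\to\infty$ with $\tau$ fixed.

The middle term of \eqref{three} is supported where $\alpha w<0$. By
\eqref{finite}, dominated convergence, and $W(-y)=-W(y)$, its sum tends
to $4\sum_{\alpha<0<w}W(y)e(\q(y)\tau)\e_y$.

For the last term we use the coordinates $\alpha,\beta',\gamma'$, in
which $\Box=2\partial_{\beta'}^2-2\partial_\alpha\partial_{\gamma'}$.
Write $W=\sum_{|j|<k}W_j$, where $W_j$ collects the monomials with
$\deg_{\gamma'}-\deg_\alpha=j$. Each $W_j$ is harmonic. Let $\psi_j$ and
$R_j$ be formed as above from $W_j\sgn(\alpha+\gamma')$. Then
\begin{equation}\label{scale}
R_{z'}(\alpha,\beta',\gamma')=\sum_jY^jR_j(Y\alpha,\beta',\gamma'/Y).
\end{equation}
Thus $R_{z'}e(\q\tau)$ is bounded by a polynomial in $y$ and $Y$ times
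$\exp(-\pi\eta(Y^2\alpha^2+\beta'^2/2+\gamma'^2/Y^2))$. The terms with
$\alpha\ne0$ therefore contribute $o(1)$.

For $\alpha=0$ we have $\beta'=\beta$ and $\gamma'\in\beta x+\Z$. As a
function of $\gamma'$, $R_{z'}$ is smooth except at $0$, where its $j$-th
derivative jumps by $-2j!\,\omega_j\beta^{k-1-j}$. Here $\omega_0=0$,
because $w$ divides $W$. The Euler--Maclaurin formula of order $k+1$
and \eqref{scale} give
$$
\sum_{\gamma'}R_{z'}(0,\beta,\gamma')=\sum_jY^{j+1}I_j
+2\sum_{j=1}^{k-1}\omega_j\beta^{k-1-j}
\frac{\overline B_{j+1}(\beta x)}{j+1}+O\Big(\frac{(1+|\beta|)^k}Y\Big),
$$
where $I_j=\int_\R R_j(0,\beta,\gamma')\,d\gamma'$ is a polynomial in
$\beta$. Consequently $\Theta_Y$ is a polynomial in $Y$ plus $o(1)$.
Every coefficient of this polynomial has weight $k+1/2$.

To find the constant coefficient we need $I_{-1}$. On $\alpha=0$ we have
$W_{-1}=0$ and $\partial_\alpha W_{-1}=\omega_*\beta^{k-2}$. So
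integrating $\partial_s\psi_{-1}=-\Box\psi_{-1}$ over $\gamma'$ gives
$$
\partial_sI_{-1}=-2\partial_\beta^2I_{-1}+4\omega_*\beta^{k-2},
\qquad I_{-1}\to0\quad(s\to0).
$$
The only solution that is polynomial in $\beta$ of bounded degree is
$$
I_{-1}=\frac{2\omega_*}{k(k-1)}
\big(\beta^k-e^{-2s\partial_\beta^2}\beta^k\big).
$$
Hence the constant coefficient is $\Theta_\by$ plus a multiple of
$\sum_\beta(e^{-2s\partial_\beta^2}\beta^k)e(\beta^2\tau/4)\e_\beta$. The
latter is a unary theta series of weight $k+1/2$ and type $M$, by
Theorem \ref{Vig}. This proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}
By Propositions \ref{completed} and \ref{cusp}, the function
$\widehat\Phi-\frac14\sum_{\by\in\cC_Q}\Theta_\by$ has weight $k+1/2$ and
type $M$. By Lemma \ref{tail}, its nonholomorphic terms cancel. What
remains is the vector-valued form of $\Phi_{Q,\varphi}$, which has no
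negative exponents. If $k>2$ and $\cC_Q$ is empty, its constant term is
$H(T_{0,0,0})P_\varphi(0,0,0)=0$.\qed

\section{Shimura curves on a Humbert surface of prime discriminant}

Let $p\equiv1\bmod4$ be prime, $\chi=\JS\cdot p$, and let $\kappa\ge4$ be
even. Let $\cS_\kappa$ be the space of forms $\sum a(m)e(m\tau)$ in
$S_\kappa(\Gamma_0(p),\chi)$ with $a(m)=0$ whenever $\chi(m)=-1$.

A newform $f=\sum a_f(m)e(m\tau)$ in $S_\kappa(\Gamma_0(p),\chi)$ has no
complex multiplication, since no imaginary quadratic field is ramified
only at $p$. Its only twists of the same level and character are $f$ and
the conjugate form $f^\rho\ne f$. We have
$\overline{a_f(m)}=\chi(m)a_f(m)$ for $p\nmid m$, and
$|a_f(p)|^2=p^{\kappa-1}$. We choose one $f$ from each conjugate pair.
The forms $F_f=f+f^\rho$ are then an orthogonal basis of $\cS_\kappa$.

Let $K_p$ be an even binary lattice of determinant $-p$. All such
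lattices have the same Weil representation. By \cite[Theorem 5]{BB},
$F\mapsto\sum_\mu F_\mu(p\tau)$ identifies the cusp forms of weight
$\kappa$ and type $K_p$ with $\cS_\kappa$. If $\q(\mu)\equiv m/p\bmod1$,
the coefficient of $e(m\tau/p)$ in $F_\mu$ is
$$
a^*(m)=a(m)/2\quad(p\nmid m),\qquad a^*(m)=a(m)\quad(p|m).
$$
The two Petersson products are proportional by Schur orthogonality,
since the even part of the Weil representation is irreducible.

We write $C_j^{\mu}(t,y)=y^{j/2}C_j^{\mu}(t/\sqrt y)$ for the homogeneous
Gegenbauer polynomial. If $V_+$ is a line with $\q=t^2$, then
$C_j^{\kappa'-1/2}(t,t^2+\sigma)$ is $\kappa'$-harmonic.

\subsection{The Hirzebruch--Zagier series of higher weight}
Put
$$
b(m)=\sum_{t^2\equiv4m\ (p)}H\Big(\frac{4m-t^2}p\Big)C^1_{\kappa-2}(t,4m).
$$
For $p\nmid j$, the Hecke operator $\sT_j$ acts on any sequence by
$$
(\sT_jb)(m)=\sum_{r|(j,m)}\chi(r)r^{\kappa-1}b(jm/r^2).
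$$
The following lemma is essentially due to Zagier \cite{Za77}. We include
a proof of the form that we need.

\begin{Lemma}\label{HZ}
There is a form $\Psi_\kappa=\sum_fc_fF_f\in\cS_\kappa$, with every
$c_f\ne0$, that has the following property. If $j$ is squarefree, prime
to $p$, and has a prime factor $r$ with $\chi(r)=-1$, then the
coefficients of $\sT_j\Psi_\kappa$ are $(\sT_jb)(m)$.
\end{Lemma}

\begin{proof}
Take for $K_p$ the ring of integers of $\Q(\sqrt p)$ with
$\q=-\mathrm N$, and let $V_+=\Q\sqrt p$. Then $K=\Z$, with $\q(1)=-1$.
The dual of $K_p$ consists of the vectors $t/(2\sqrt p)+t'/2$ with
$t\equiv t'\bmod2$. Zagier's series
$$
Z=\sum_{m\ge0}H(m)e(m\tau/4)\e_m
+\frac1{8\pi}\sum_{t'\in\Z}J_{-t'^2/4}\,\e_{t'}
$$
has weight $3/2$ and type $K$. It is a nonzero multiple of the value at
$s=0$ of the Eisenstein series $E(\tau,s)$ obtained by averaging
$\eta^s\e_0$ \cite[Chapter 2]{HZ}.

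Let $P=C^1_{\kappa-2}(t,t^2+4p\sigma)$. Then $[Z]_P$ has weight $\kappa$
and type $K_p$, and is $O(\eta^{-3/2})$ at infinity. Let $\Psi_\kappa$ be
its orthogonal projection to the cusp forms. Pairing with Poincar\'e
series shows that $\Psi_\kappa$ has coefficients $b(m)+b'(m)$, where
$$
b'(m)=\frac{(4\pi m/p)^{\kappa-1}}{\Gamma(\kappa-1)}\int_0^\infty
\sum_{t^2-pt'^2=4m}g_{t,t'}(i\eta)\,e^{-2\pi m\eta/p}\eta^{\kappa-2}d\eta
$$
and $g_{t,t'}=\frac1{8\pi}(P(\cD,t)J_{-t'^2/4})e(t^2\tau/4p)$. We have
$g_{rt,rt'}(\tau)=r^{\kappa-1}g_{t,t'}(r^2\tau)$. If $\chi(r)=-1$, every
integer of $\Q(\sqrt p)$ whose norm is divisible by $r$ is itself
divisible by $r$. Hence $b'(rm)=r^{\kappa-1}b'(m/r)$, where the right
side is zero if $r\nmid m$. This says that $\sT_rb'=0$, and proves the
assertion about coefficients.

It remains to show that $\gen{[Z]_P,F_f}\ne0$. For large real $s$, Lemma
\ref{bracket} lets us unfold $\gen{[E(\cdot,s)]_P,F_f}$. Only even $t$
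occur in $[\eta^s\e_0]_P$. Writing $t=2r$, we obtain
$$
\gamma(s)\Big(1+2\sum_{i\ge1}
\frac{\operatorname{Re}\big(a_f(p)^{2i}\big)}{p^{i(\kappa+2s)}}\Big)
\sum_{p\nmid r}\frac{a_f(r^2)}{r^{\kappa+2s}}.
$$
Up to an exponential factor, $\gamma(s)$ is a linear combination of the
functions $s(s-1)\cdots(s-i+1)\Gamma(s-i+\kappa-1)$ with
$0\le i<\kappa/2$. The coefficient for $i=0$ is nonzero, so
$\gamma(0)\ne0$. At $s=0$ the second factor is at least $1-2/(p-1)>0$.
The third factor is
$$
L^{(p)}(1+2s,\operatorname{Sym}^2f)/\zeta^{(p)}(2+4s),
$$
in the unitary normalization and with the Euler factors at $p$ removed.
Since $f$ is not dihedral, $\operatorname{Sym}^2f$ is cuspidal on
$\mathrm{GL}(3)$ \cite{GJ}. Its $L$-function is therefore finite and
nonzero at $1$ \cite{JS}. Analytic continuation to $s=0$ completes the
proof.
\end{proof}

\subsection{Determination of $\Phi_{Q,\varphi}$}
Let $k\ge\kappa$ be even. Take $M'=M_0$, and let $V_+$ be spanned by
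$y_0=[1,1,(1-p)/4]$. Then $K$ is binary of determinant $-p$, and
$y\mapsto u=\gen{y,y_0}$ identifies $L_0/K$ with $\Z$. Lemma
\ref{bracket} gives a linear map $\cB_\kappa:\cS_\kappa\to S^+_{k+1/2}$,
namely
$$
\cB_\kappa F=\sum_{n\equiv0,1\ (4)}\ \sum_{u\equiv n\ (2)}
a_F^*\Big(\frac{pn-u^2}4\Big)C_{k-\kappa}^{\kappa-1/2}(u,pn)\,e(n\tau).
$$

Let $D_0$ be squarefree with $\chi(D_0)=1$. Choose an even $b$ with
$b^2\equiv-4D_0\bmod p$, and put
\begin{equation}\label{Qp}
Q=px^2+2bxy+cy^2,\qquad c=(b^2+4D_0)/p.
\end{equation}
This form is admissible, its discriminant is $-16D_0$, and
$\epsilon(r)=\chi(r)$ for $r|D_0$. Its curve lies on the Humbert surface
of discriminant $p$. For $T_{n,u,v}$, put
$$
m=\frac{pn-u^2}4,\qquad t=\frac{pv-bu}2,\qquad\text{so that}\quad
d=\frac{t^2-4D_0m}p.
$$
Consider the polynomial
\begin{equation}\label{GT}
C_{k-\kappa}^{\kappa-1/2}(u,pn)\,C^1_{\kappa-2}(t,4D_0m).
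\end{equation}
Put $\xi_1=u/\sqrt p$, $\xi_2=t/\sqrt{pD_0}$, and
$-d/D_0=\xi_3^2+\xi_4^2+\xi_5^2$. Then $n=\xi_1^2+\cdots+\xi_5^2$ and
$4m/p=\xi_2^2+\cdots+\xi_5^2$. So \eqref{GT} is one of the standard
spherical harmonics of degree $k-2$ on $\R^5$. It therefore equals
$P_\varphi$ for some $\varphi=\varphi_\kappa$.

\begin{Proposition}\label{spectral}
If $Q$ is given by \eqref{Qp} and $D>1$, then
$$
\Phi_{Q,\varphi_\kappa}=\cB_\kappa(\sT_{D_0}\Psi_\kappa)
=\sum_fc_f\,a_f(D_0)\,\cB_\kappa F_f.
$$
\end{Proposition}

\begin{proof}
Fix $n$ and $u$. We may assume $m>0$, since otherwise every term
vanishes. As $v$ runs over the even integers, $t$ runs over one residue
class modulo $p$ with $t^2\equiv4D_0m$. There are two such classes,
opposite to each other, if $p\nmid m$, and one if $p|m$.

For $r|D_0$, the number $d/r^2$ is a discriminant or zero exactly when
$r|t$ and $r|m$. By Lemma \ref{sqfree} and homogeneity, the sum of
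$H(T)C^1_{\kappa-2}(t,4D_0m)$ over $v$ is therefore
$$
\sum_{r|(D_0,m)}\chi(r)r^{\kappa-1}b(D_0m/r^2)=(\sT_{D_0}b)(m)
$$
if $p|m$, and half of this if $p\nmid m$. By Lemma \ref{HZ}, this is the
coefficient $a^*(m)$ of $\sT_{D_0}\Psi_\kappa$. Summing over $u$ gives
the first equality. The second holds because $\chi(D_0)=1$ makes
$a_f(D_0)$ real.
\end{proof}

\subsection{The image of $\cB_\kappa$}
Let $D_1,N_1$ be as in Theorem \ref{main2}, and put $D_*=D_1N_1$. We call
a prime $p\equiv1\bmod4$ \emph{suitable} if $\chi=-1$ on the primes
dividing $D_1$ and $\chi=1$ on those dividing $N_1$. There are infinitely
many suitable primes, and the values $\chi(r)$ for $r|D_*$ are the same
for all of them.

\begin{Proposition}\label{onto}
Fix even integers $4\le\kappa\le k$. For every sufficiently large
suitable $p$, the forms $\cB_\kappa F_f$ with $a_f(D_*)\ne0$ span
$S^+_{k+1/2}$.
\end{Proposition}

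\begin{proof}
Suppose that $g=\sum c(n)e(n\tau)$ has norm $1$ and is orthogonal to
these forms. Let $h=\cB_\kappa^*g$ be its image under the adjoint map.
Then $h$ is a combination of the $F_f$ with $a_f(D_*)=0$, so
$\sT_{D_*}h=0$. The coefficient of index $D_*m$ gives
\begin{equation}\label{kernel}
\sum_{r|D_*}\chi(r)r^{1-\kappa}a_h(r^2m)=0\qquad(m\ge1).
\end{equation}

We compute $a_h(m)$ by pairing $g$ with the image under $\cB_\kappa$ of a
Poincar\'e series; compare \cite{Za77,CKZ}. By Lemma \ref{bracket}, this
image is the average of $[e(m\tau/p)\e_\mu]_P$. As $\eta\to0$, the latter
function is $O(\eta^{-(k-\kappa+1)/2})$, while $g=O(\eta^{-k/2-1/4})$.
The unfolded integrand is thus $O(\eta^{\kappa/2-9/4})$, so the integral
converges absolutely. With $n_u=(4m+u^2)/p$, it gives
\begin{equation}\label{adjoint}
a_h(m)=C\,m^{\kappa-1}\sum_{u^2\equiv-4m\ (p)}
C_{k-\kappa}^{\kappa-1/2}\Big(\frac u{\sqrt{pn_u}}\Big)
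c(n_u)\,n_u^{(1-k-\kappa)/2},
\end{equation}
where $C\ne0$ does not depend on $m$. The argument of the Gegenbauer
polynomial lies in $[-1,1]$. By Hecke's bound $c(n)\ll n^{k/2+1/4}$, each
summand is $O(n_u^{-5/4})$, uniformly in $p$ and $g$.

Fix a positive $n\equiv0,1\bmod4$. Choose $u_0\in\{1,2\}$ with
$u_0\equiv n\bmod2$, and let $m=(pn-u_0^2)/4$. In the sum
\eqref{adjoint} for $r^2m$, the two terms $u=\pm ru_0$ have $n_u=r^2n$.
The other terms have $u=\pm ru_0+jp$ with $j\ne0$, and $n_u\ge j^2p/4$
once $p>4D_*$. Together they contribute $O(p^{-5/4})$. Since $k-\kappa$
is even, $C_{k-\kappa}^{\kappa-1/2}(0)\ne0$. So for large $p$,
\eqref{kernel} gives
$$
\sum_{r|D_*}\chi(r)r^{-k}c(r^2n)=O_n(p^{-5/4}).
$$

Suppose that the proposition fails for infinitely many $p$. By
compactness of the unit sphere of $S^+_{k+1/2}$, there is then a form
$g\ne0$ for which the left side vanishes for every $n$. In other words,
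the sequence $c$ is killed by
$$
\prod_{r|D_*,\ r\text{ prime}}\big(1+\chi(r)r^{-k}U_{r^2}\big),\qquad
(U_{r^2}c)(n)=c(r^2n).
$$
By the Shimura correspondence \cite{Ko} and Deligne's bound, we have
$c(j^2n)=O_n(j^{k-1/4})$. On sequences with this property each factor is
invertible, by a geometric series. Hence $g=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}
We need a standard consequence of the work of Ribet and Serre.

\begin{Lemma}\label{independent}
Let $f_1,\ldots,f_j$ be newforms of even weights without complex
multiplication, no two of which are twists of each other. If $R$ is a
nonzero polynomial, then the primes $q$ with
$R(a_{f_1}(q),\ldots,a_{f_j}(q))=0$ have density zero.
\end{Lemma}

\begin{proof}
Identify $\C$ with $\overline\Q_2$. Let $G\subset\mathrm{GL}_2^j$ be the
image of the product of the $2$-adic Galois representations of the
$f_i$. The Zariski closure of each projection contains $\SL_2$
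\cite{Ri}. If the closure of $G$ did not contain $\SL_2^j$, then by
Goursat's lemma two of the projective representations would be
conjugate, and the two newforms would be twists.

So the closure of every open subgroup of $G$ contains $\SL_2^j$, and the
traces are Zariski dense in affine $j$-space on each of its cosets. The
zero set of $R\circ\operatorname{tr}$ is thus an analytic subset of $G$
with empty interior. It has Haar measure zero, and the Chebotarev
theorem \cite{Se} gives the result.
\end{proof}

Fix a suitable $p$ so large that Proposition \ref{onto} holds for all
even $4\le\kappa\le k\le k_0$. Let $q\nmid D_*$ be a prime with
$\chi(D_*q)=1$, and let $Q$ be the form \eqref{Qp} with $D_0=D_*q$. Its
invariants are the $D$ and $N$ of the theorem.

Fix $k$, and let $\nu=\dim S^+_{k+1/2}=\lfloor k/6\rfloor$. We may assume
$\nu\ge1$. For each of the $\nu$ weights
$\kappa=4,6,\ldots,2\nu+2\le k$, consider
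$$
\sum_{f\text{ of weight }\kappa}c_f\,a_f(D_*)\,X_f\,\cB_\kappa F_f,
$$
where the $X_f$ are indeterminates. By Lemma \ref{HZ} and Proposition
\ref{onto}, each of these $\nu$ expressions takes every value in
$S^+_{k+1/2}$. They involve disjoint sets of indeterminates. Hence their
determinant, with respect to a basis of $S^+_{k+1/2}$, is a nonzero
polynomial $R_k$.

By Proposition \ref{spectral}, the substitution $X_f=a_f(q)$ turns these
expressions into the forms $\Phi_{Q,\varphi_\kappa}$. Apply Lemma
\ref{independent} to $\prod_kR_k$. Outside a set of primes $q$ of density
zero, the forms
$$
\Phi_{Q,\varphi_4},\ \Phi_{Q,\varphi_6},\ \ldots,\ \Phi_{Q,\varphi_{2\nu+2}}
$$
are a basis of $S^+_{k+1/2}$, for every $k\le k_0$ at once.

It remains to remove the condition $\chi(D_*q)=1$. Use $j$ different
large suitable primes $p$. The primes $q$ for which the condition fails
for all of them have density $2^{-j}$. As $j$ is arbitrary, the theorem
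follows.\qed

\subsection{Proof of Corollary \ref{homology}}
Suppose first that $V$ is irreducible. By Poincar\'e duality,
$H_2(\Sp(4,\Z),V)\simeq H^4_c(\A_2,V)$. This space has dimension one if
$V$ is trivial. For nontrivial $V$, Petersen \cite[Theorem 2.1]{Pe}
showed that it vanishes unless $V$ has highest weight $(k-2,k-2)$ with
$k$ even, in which case its dimension is
$\dim S_{2k}(\SL(2,\Z))=\dim S^+_{k+1/2}$. This $V$ is the space of
harmonic polynomials of degree $k-2$ on $L\otimes\C$.

Choose $n_0\ge1$ such that forms in $M^+_{k+1/2}$, for $k\le k_0$, are
determined by their coefficients with $1\le n\le n_0$. Take $Q$ as in the
proof of Theorem \ref{main2}, with $D_1=D$, $N_1=1$, $p>n_0$, and
$4D_0/p>n_0$. Then $Q$ represents no positive $n\le n_0$. Let $\bl$ be a
pair with Gram matrix $Q$, and let $\Gamma_1$ be its stabilizer in
$\Sp(4,\Z)$. By the proof of Lemma \ref{sqfree}, $S_Q$ has no proper even
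overlattice and its discriminant group is cyclic. So $\bl$ spans a
primitive sublattice of $L$, and by \cite[Theorem 1.14.4]{Ni} it is
unique up to $O(L)$.

Regarded as a function of $\ell$, the polynomial $P_\varphi$ is a
$\Gamma_1$-invariant element of $V$. With the fundamental class of the
curve, it defines a class in $H_2(\Gamma_1,V)$. On the other hand, the
invariant locally finite cycle
$\sum_{\Delta(\ell)=n}\cH_\ell\otimes\operatorname{ev}_\ell$, where
$\operatorname{ev}_\ell$ is evaluation at $\ell$, defines a class in
$H^2(\Sp(4,\Z),V^*)$. For $n\le n_0$ no $\cH_\ell$ contains the curve.
Both are totally geodesic, so they meet transversally. By Proposition
\ref{mass}, the pairing of the two classes is a fixed nonzero multiple
of the $n$-th coefficient of $\Phi_{Q,\varphi}$.

Hence $\varphi\mapsto\Phi_{Q,\varphi}$ factors through the map
$H_2(\Gamma_1,V)\to H_2(\Sp(4,\Z),V)$. By Theorem \ref{main2}, or by
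\eqref{GY} when $k=2$, the rank of this map is at least the dimension of
its target. For reducible $V$, take $k_0$ large enough for all of its
constituents.\qed

\begin{thebibliography}{99}
\bibitem{Bo} R. Borcherds, Automorphic forms with singularities on
Grassmannians, Invent. Math. 132 (1998).
\bibitem{BGKMY} K. Bringmann, J.-W. Guo, B. Kane, M. Mertens, and
Y. Yang, Hurwitz class number relations and mock modular forms,
arXiv:2608.14371.
\bibitem{BB} J. H. Bruinier and M. Bundschuh, On Borcherds products
associated with lattices of prime discriminant, Ramanujan J. 7 (2003).
\bibitem{BF} J. H. Bruinier and J. Funke, Traces of CM values of modular
functions, J. Reine Angew. Math. 594 (2006).
\bibitem{BS} J. H. Bruinier and M. Schwagenscheidt, Theta lifts for
Lorentzian lattices and coefficients of mock theta functions,
arXiv:1912.08126.
\bibitem{CKZ} Y. Choie, W. Kohnen, and Y. Zhang, On Rankin--Cohen
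brackets of Hecke eigenforms and modular forms of half-integral weight,
arXiv:2405.16745.
\bibitem{Co} H. Cohen, Sums involving the values at negative integers of
$L$-functions of quadratic characters, Math. Ann. 217 (1975).
\bibitem{Fu} J. Funke, Heegner divisors and nonholomorphic modular
forms, Compositio Math. 133 (2002).
\bibitem{FM} J. Funke and J. Millson, Cycles with local coefficients for
orthogonal groups and vector-valued Siegel modular forms, Amer. J. Math.
128 (2006).
\bibitem{GJ} S. Gelbart and H. Jacquet, A relation between automorphic
representations of GL(2) and GL(3), Ann. Sci. \'Ecole Norm. Sup. 11
(1978).
\bibitem{GY} J.-W. Guo and Y. Yang, Class number relations arising from
intersections of Shimura curves and Humbert surfaces, arXiv:1903.07225.
\bibitem{HZ} F. Hirzebruch and D. Zagier, Intersection numbers of curves
on Hilbert modular surfaces and modular forms of Nebentypus, Invent.
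Math. 36 (1976).
\bibitem{JS} H. Jacquet and J. Shalika, A non-vanishing theorem for zeta
functions of $\mathrm{GL}_n$, Invent. Math. 38 (1976).
\bibitem{Ki} Y. Kitaoka, Arithmetic of quadratic forms, Cambridge
University Press, 1993.
\bibitem{Kn} M. Kneser, Darstellungsma\ss e indefiniter quadratischer
Formen, Math. Z. 77 (1961).
\bibitem{Ko} W. Kohnen, Modular forms of half-integral weight on
$\Gamma_0(4)$, Math. Ann. 248 (1980).
\bibitem{KM} S. Kudla and J. Millson, Intersection numbers of cycles on
locally symmetric spaces and Fourier coefficients of holomorphic modular
forms in several complex variables, Publ. Math. IH\'ES 71 (1990).
\bibitem{Ma} J. Males, Higher Siegel theta lifts on Lorentzian lattices,
harmonic Maass forms, and Eichler--Selberg type relations,
arXiv:2102.10949.
\bibitem{Me} M. Mertens, Eichler--Selberg type identities for mixed mock
modular forms, arXiv:1404.5491.
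\bibitem{Ni} V. Nikulin, Integral symmetric bilinear forms and some of
their applications, Math. USSR-Izv. 14 (1980).
\bibitem{Pe} D. Petersen, Cohomology of local systems on the moduli of
principally polarized abelian surfaces, Pacific J. Math. 275 (2015).
\bibitem{Ri} K. Ribet, Galois representations attached to eigenforms
with Nebentypus, Lecture Notes in Math. 601, Springer, 1977.
\bibitem{Se} J.-P. Serre, Quelques applications du th\'eor\`eme de
densit\'e de Chebotarev, Publ. Math. IH\'ES 54 (1981).
\bibitem{Si} C. L. Siegel, \"Uber die analytische Theorie der
quadratischen Formen II, Ann. of Math. 37 (1936).
\bibitem{Vi} M.-F. Vign\'eras, S\'eries th\^eta des formes quadratiques
ind\'efinies, Lecture Notes in Math. 627, Springer, 1977.
\bibitem{Za77} D. Zagier, Modular forms whose Fourier coefficients
involve zeta-functions of quadratic fields, Lecture Notes in Math. 627,
Springer, 1977.
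\bibitem{Za99} D. Zagier, From quadratic functions to modular functions,
in Number theory in progress, Vol. 2, de Gruyter, 1999.
\bibitem{Zw} S. Zwegers, Mock theta functions, thesis, Utrecht, 2002.
\end{thebibliography}

\end{document}
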